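\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\Fa}{F_{\alpha}}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\mult}{\mathsf{m}}
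\newcommand{\tbelow}{\ll_{\mT}}
\newcommand{\TOP}{\mathsf{Top}}
\newcommand{\Frma}{\mathsf{Frm}_{\wedge,\alpha}}
\newcommand{\Spl}{\mathsf{Spl}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{A direct proof of the duality principle for distributive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For four filter monads, Hofmann characterised the distributive spaces by a disconnectedness condition and proved that they are dual to a category of frames. We derive both theorems from one lemma about convergence of filters. The dual frame of a space is found among its open sets, so that neither Kleisli categories nor idempotent completions are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Complete distributivity of a lattice can be expressed by saying that the map which takes a down-set to its supremum has a left adjoint \citep{FW90}. In \citep{Hof13a} this condition is studied for topological spaces, with filters of opens in the role of down-sets and smallest limit points in the role of suprema. Let $\mT$ be the monad of all, of proper, of prime or of completely prime filters. A space $X$ is \emph{$\mT$-distributive} if it is a $\mT$-algebra whose structure map $l:TX\to X$ has a left adjoint. Hofmann proves two theorems about these spaces: they are the sober, $\mT$-core-compact, $\mT$-stable and $\mT$-disconnected spaces, and their category is dual to a category of frames.\footnote{Theorems 3.7 and 4.2 of \citep{Hof13a}; we use the numbering of the arXiv version.}

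This note gives a simpler proof of both results, for all four monads (Theorems \ref{thm:char} and \ref{thm:duality}). For an open set $A$, let $\mu(A)$ be the set of smallest limit points of the filters in $TX$ which contain $A$. Disconnectedness means that all these sets are open, and we show directly that it implies
\begin{equation}\tag{$*$}\label{eq:key}
 l(\frf)\in\mu(A)\iff\mu(A)\in\frf.
\end{equation}
It follows at once that the union of all filters in $TX$ with smallest limit point $x$ is a filter $t(x)$, which gives the left adjoint $t$ of $l$. It also follows that $X$ is the filter space of the frame of fixed points of $\mu$, which gives the duality. The table shows what is saved.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{2.3cm}|p{7cm}|p{4.9cm}|}
\hline
Step & In \citep{Hof13a} & Here\\
\hline
$\mT$-algebras & an auxiliary characterisation, and a lemma on irreducible sets of limit points & two descriptions of one filter\\
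$\mu\mu=\mu$ & preservation of surjections by $T$, lifting to a filter of filters on a subspace, multiplication & the choice of one filter on $X$\\
$t\dashv l$ & homomorphic splittings, and the theory of Kock--Z\"oberlein monads & the two defining inequalities\\
duality & the Kleisli category, two comparison functors, uniqueness of idempotent completions, and the theorem of \citep{RW04} & the fixed points of $\mu$ for objects, one substitution for morphisms\\
\hline
\end{tabular}
\end{center}

\noindent
The only result used without proof is the prime ideal theorem, and the duality theorem does not depend on it.

Several ingredients come from \citep{Hof13a}: the definitions, the operator $\mu$ with the inclusion \eqref{eq:frob} and its use for intersections, the formula for $t$, and the left adjoint $\rho$ of Lemma \ref{lem:frame} (for which see also \citep{Hof13b}). The equivalence \eqref{eq:key} occurs there too, in the proof of Lemma 3.5, as a consequence of $\mu\mu=\mu$. Our contribution is to prove it first and to let it replace the categorical arguments. Recovering a lattice from the compact open sets of its spectrum is the idea of \citep{Sto38}, and that the fixed points of a nucleus form a frame is standard \citep[II.2.2]{Joh82}. For prime filters, the dual spaces of frames were described in \citep{PS88} by means of Priestley duality. For arbitrary filters, \citep[Section 6]{HS17} identifies the distributive spaces with the algebraic lattices whose compact elements form the dual of a frame, as part of a study of idempotent completions. The characterisation theorem is recalled there and in \citep{HN14}; we know of no later proof which covers the four monads together.

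\section{Filter spaces and filter monads}

We write $\calO X$ for the frame of opens of a space $X$ and $\calO(x)$ for the filter of open neighbourhoods of $x$. The letters $A,B,U,V,W$ always denote open sets. As in \citep{Hof13a}, $x\le x'$ means $\calO(x')\subseteq\calO(x)$. Thus open sets are down-closed and continuous maps are monotone. A continuous map $t$ is \emph{left adjoint} to a continuous map $l$, written $t\dashv l$, if $1\le l\cdot t$ and $t\cdot l\le 1$ pointwise.

Fix $\alpha\in\{0,1,\omega,\Omega\}$. An \emph{$\alpha$-supremum} is the supremum of a family with fewer than $\alpha$ members, with no restriction if $\alpha=\Omega$. A map between frames is an \emph{$\alpha$-morphism} if it preserves $\alpha$-suprema and finite infima, including the top element. An \emph{$\alpha$-filter} of a frame $L$ is a subset whose characteristic map $L\to\{0,1\}$ is an $\alpha$-morphism. The four values of $\alpha$ give, in this order, all filters, the proper ones, the prime ones and the completely prime ones.

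Let $\Fa L$ be the space of $\alpha$-filters of $L$, with basic open sets
\[
 a^\#=\{\frp\in\Fa L\mid a\in\frp\}\qquad(a\in L).
\]
In this space $\frp\le\frq$ means $\frp\supseteq\frq$. The map $\eta_L:L\to\calO\Fa L$, $a\mapsto a^\#$, is an $\alpha$-morphism. Every $\alpha$-morphism $h:L\to M$ induces a map $\Fa h:\Fa M\to\Fa L$, $\frq\mapsto h^{-1}(\frq)$, which is continuous because $(\Fa h)^{-1}(a^\#)=h(a)^\#$. This makes $\Fa$ a contravariant functor.

The monad $\mT=\mF_\alpha$ on $\TOP$ has the functor $T=\Fa\calO$, the unit $\yon(x)=\calO(x)$ and the multiplication $\mult(\frF)=\{A\mid A^\#\in\frF\}$. A \emph{$\mT$-algebra} is a space $X$ with a continuous map $l:TX\to X$ such that $l\cdot\yon=1$ and $l\cdot Tl=l\cdot\mult$. A \emph{$\mT$-homomorphism} is a continuous map $\varphi$ between algebras with $\varphi\cdot l=l\cdot T\varphi$. A point $x$ is a \emph{limit point} of $\frf\in TX$, written $\frf\to x$, if $\calO(x)\subseteq\frf$. Finally, $X$ is \emph{sober} if each completely prime filter of $\calO X$ equals $\calO(x)$ for exactly one $x$.

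\section{Spaces with smallest limit points}

We first describe the $\mT$-algebras. The statements of this section are known (see \citep{Sim82,EF99,Hof13a}); we prove them in order to keep the argument self-contained.

\begin{definition}
We write $V\tbelow U$ if $U$ contains a limit point of each $\frf\in TX$ with $V\in\frf$. A space is \emph{$\mT$-core-compact} if $x\in U$ implies $x\in V\tbelow U$ for some $V$. It is \emph{$\mT$-stable} if $V_i\tbelow U_i$ for $i=1,\dots,n$ implies $\bigcap_iV_i\tbelow\bigcap_iU_i$, for all $n\ge0$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $l:TX\to X$ be continuous with $l\cdot\yon=1$, and put
\[
 \mu(A)=l(A^\#)=\{l(\frf)\mid A\in\frf\in TX\}.
\]
Then the following hold, for all $\frf\in TX$.
\begin{enumerate}
\item[(a)] $l(\frf)\in U$ if and only if $\mu(V)\subseteq U$ for some $V\in\frf$.
\item[(b)] $A\subseteq\mu(A)$, the space $X$ is $\mathrm{T}_0$, and $l(\frf)$ is the smallest limit point of $\frf$.
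\item[(c)] $V\tbelow U$ if and only if $\mu(V)\subseteq U$. Moreover, $X$ is $\mT$-core-compact.
\item[(d)] $(X,l)$ is a $\mT$-algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This restates the continuity of $l$.

(b) From $l\cdot\yon=1$ we get that $A\subseteq\mu(A)$ and that $\yon$ is injective, so $X$ is $\mathrm{T}_0$. Now (a) gives $\frf\to l(\frf)$. If $\frf\to x$, then $\frf\le\yon(x)$ and so $l(\frf)\le x$.

(c) By (b), the down-closed set $U$ contains a limit point of $\frf$ exactly when it contains $l(\frf)$. This gives the first claim. The second is then (a) for $\frf=\calO(x)$.

(d) By (b), $l^{-1}(U)\subseteq U^\#$. By (c), for each $U\in\calO(x)$ there is $V\in\calO(x)$ with $V^\#\subseteq l^{-1}(U)$. Hence, for $\frF\in TTX$, the filters $Tl(\frF)=\{U\mid l^{-1}(U)\in\frF\}$ and $\mult(\frF)=\{U\mid U^\#\in\frF\}$ have the same limit points, and therefore the same smallest one.
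\end{proof}

By (b), the structure map of an algebra is determined by its topology. In particular, a homeomorphism between algebras is an isomorphism of algebras. The filter $\frp$ in the second half of the next proof is familiar from the theory of stably compact spaces.

\begin{proposition}\label{prop:alg}
The $\mT$-algebras are the sober, $\mT$-core-compact and $\mT$-stable spaces.
\end{proposition}
\begin{proof}
Let $X$ be an algebra. By Lemma \ref{lem:basic}(c) it is $\mT$-core-compact, and it is $\mT$-stable because $\mu(\bigcap_iV_i)\subseteq\bigcap_i\mu(V_i)$. Let $\frf$ be a completely prime filter, so that $\frf\in TX$. Each $U$ is the union of the sets $V$ with $\mu(V)\subseteq U$. Hence $U\in\frf$ if and only if one of them belongs to $\frf$, that is, $l(\frf)\in U$. Thus $\frf=\calO(l(\frf))$, and the $\mathrm{T}_0$-space $X$ is sober.

Conversely, let $X$ have the three properties and let $\frf\in TX$. By $\mT$-core-compactness,
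\[
 \frp:=\{U\mid U\text{ contains a limit point of }\frf\}=\{U\mid V\tbelow U\text{ for some }V\in\frf\}.
\]
The second description and $\mT$-stability show that $\frp$ is a filter, and the first shows that it is completely prime. So $\frp=\calO(l(\frf))$ for a unique point $l(\frf)$. The first description gives $l\cdot\yon=1$, and the second shows that $l^{-1}(U)=\bigcup_{V\tbelow U}V^\#$ is open. Now apply Lemma \ref{lem:basic}(d).
\end{proof}

\section{Distributive and disconnected spaces}

In this section $X$ is a $\mT$-algebra, with $l$ and $\mu$ as in Lemma \ref{lem:basic}. The operator $\mu$ is monotone and preserves $\alpha$-unions, since this is true of $A\mapsto A^\#$ and of direct images. Furthermore,
\begin{equation}\label{eq:frob}
 A\cap\mu(B)\subseteq\mu(A\cap B),
\end{equation}
because $l(\frf)\in A$ and $B\in\frf$ imply $A\cap B\in\frf$.

\begin{definition}
The algebra $X$ is \emph{$\mT$-distributive} if $l$ has a left adjoint $t:X\to TX$ in $\TOP$. It is \emph{$\mT$-disconnected} if $\mu$ takes open sets to open sets.
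\end{definition}

Written out, $t\dashv l$ says that
\begin{equation}\label{eq:adj}
 x\le l(t(x))\qquad\text{and}\qquad\frf\subseteq t(l(\frf))\qquad\text{for all $x\in X$ and $\frf\in TX$.}
\end{equation}

\begin{lemma}\label{lem:dist}
If $t\dashv l$, then $l\cdot t=1$ and $\mu(A)=t^{-1}(A^\#)$. Consequently, $X$ is $\mT$-disconnected and $\mu:\calO X\to\calO X$ is an $\alpha$-morphism.
\end{lemma}
\begin{proof}
Taking $\frf=\calO(x)$ in \eqref{eq:adj} gives $t(x)\to x$, so $l(t(x))\le x$ and therefore $l(t(x))=x$. Hence $A\in t(x)$ implies $x\in\mu(A)$. Conversely, if $x=l(\frf)$ with $A\in\frf$, then $A\in t(x)$ by \eqref{eq:adj}.
\end{proof}

Both theorems rest on the next lemma. For $\alpha=\omega$ we use the prime ideal theorem: in a bounded distributive lattice, each element outside an ideal lies in a prime filter disjoint from that ideal (see \citep[Section I.2]{Joh82}).

\begin{lemma}\label{lem:key}
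If $X$ is $\mT$-disconnected, then $l(\frf)\in\mu(A)\iff\mu(A)\in\frf$, for all $\frf\in TX$ and $A\in\calO X$.
\end{lemma}
\begin{proof}
The implication from left to right holds since $\frf\to l(\frf)$. Let $\mu(A)\in\frf$, and put
\[
 \frh=\{B\mid\mu(B)\in\frf\}.
\]
This set is up-closed and contains $A$, and an $\alpha$-union belongs to it only if one of its terms does. We choose $\frg\in TX$ with $A\in\frg\subseteq\frh$ as follows.
\begin{itemize}
\item For $\alpha\in\{0,1\}$, take the principal filter of $A$.
\item For $\alpha=\omega$, apply the prime ideal theorem to $A$ and the ideal $\calO X\setminus\frh$.
\item For $\alpha=\Omega$, sobriety makes $\mu$ the identity; take $\frg=\frf$.
\end{itemize}
If $X$ is already known to be $\mT$-distributive, then $\frh\in TX$ by Lemma \ref{lem:dist}, and we simply take $\frg=\frh$.

By Lemma \ref{lem:basic}(a), each open neighbourhood of $l(\frg)$ contains $\mu(B)$ for some $B\in\frg$, and so belongs to $\frf$. Thus $\frf\to l(\frg)$, and $l(\frf)\le l(\frg)\in\mu(A)$. Since $\mu(A)$ is open, $l(\frf)\in\mu(A)$.
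\end{proof}

\begin{theorem}\label{thm:char}
The $\mT$-distributive spaces are exactly the spaces which are sober, $\mT$-core-compact, $\mT$-stable and $\mT$-disconnected.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:alg} and Lemma \ref{lem:dist}, it remains to show that a $\mT$-disconnected algebra $X$ is $\mT$-distributive. Put
\[
 t(x)=\bigcup\{\frf\in TX\mid l(\frf)=x\}=\{A\mid x\in\mu(A)\}.
\]
This is the union of a non-empty set of $\alpha$-filters, so it is an $\alpha$-filter provided that it is closed under binary intersections. Let $A,B\in t(x)$, and choose $\frf\in TX$ with $A\in\frf$ and $l(\frf)=x$. The open neighbourhood $\mu(B)$ of $x$ belongs to $\frf$. Hence $\mu(A\cap B)\in\frf$ by \eqref{eq:frob}, and $x\in\mu(A\cap B)$ by Lemma \ref{lem:key}.

The map $t:X\to TX$ is continuous, as $t^{-1}(A^\#)=\mu(A)$. We have $\frf\subseteq t(l(\frf))$ by definition. If $l(t(x))\in U$, then Lemma \ref{lem:basic}(a) gives $A\in t(x)$ with $\mu(A)\subseteq U$, and so $x\in U$. Thus $x\le l(t(x))$, and \eqref{eq:adj} holds.
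\end{proof}

\begin{remark}
Distributivity is also described in \citep{Hof13a} by the existence of a homomorphism $t:X\to TX$ with $l\cdot t=1$. The agreement of the two descriptions, an instance of a general result of \citep{Koc95}, is visible here. A continuous map $t$ is a homomorphism when $t(l(\frf))=\{A\mid t^{-1}(A^\#)\in\frf\}$ for all $\frf$. If $t\dashv l$, this is Lemma \ref{lem:key}. Conversely, $l\cdot t=1$ gives $t(x)\to x$, that is, $A\subseteq t^{-1}(A^\#)$; so a homomorphism with $l\cdot t=1$ satisfies \eqref{eq:adj}.
\end{remark}

\section{Dualities via fixed points}

Let $\Spl(\TOP^\mT)$ be the category of $\mT$-distributive spaces and $\mT$-homomorphisms. Let $\Frma$ be the category of those frames $L$ whose elements are separated by $\alpha$-filters, with the $\alpha$-morphisms. For such a frame $\eta_L$ is injective and preserves binary infima, so $a^\#\subseteq b^\#$ if and only if $a\le b$. We show that $\Fa$ itself is a dual equivalence between these categories. Proposition \ref{prop:alg} and Theorem \ref{thm:char} are not needed for this.

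\begin{lemma}\label{lem:frame}
For $L$ in $\Frma$, the space $X=\Fa L$ is $\mT$-distributive, with
\[
 l(\frf)=\{a\mid a^\#\in\frf\},\qquad t(\frp)=\{W\mid\rho(W)\in\frp\},\qquad\text{where }\rho(W)=\bigvee\{a\mid a^\#\subseteq W\}.
\]
\end{lemma}
\begin{proof}
Since the sets $a^\#$ form a base, $\rho(W)\le b$ if and only if $W\subseteq b^\#$. So $\rho:\calO X\to L$ preserves all suprema, and $W\subseteq\rho(W)^\#$. Also $\rho(a^\#)=a$, and in particular $\rho$ preserves the top element. By the frame law,
\[
 \rho(V)\wedge\rho(W)=\bigvee\{a\wedge b\mid a^\#\subseteq V,\ b^\#\subseteq W\}\le\rho(V\cap W).
\]
Hence $\rho$ is an $\alpha$-morphism, and $l=\Fa\eta_L$ and $t=\Fa\rho$ are continuous maps. Clearly $l(\calO(\frp))=\frp$, so $(X,l)$ is an algebra by Lemma \ref{lem:basic}(d). Finally, $\rho(a^\#)=a$ gives $l\cdot t=1$, and $W\subseteq\rho(W)^\#$ gives $\frf\subseteq t(l(\frf))$.
\end{proof}

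\begin{lemma}\label{lem:ff}
For $L$ and $M$ in $\Frma$, the assignment $h\mapsto\Fa h$ is a bijection from the $\alpha$-morphisms $L\to M$ to the $\mT$-homomorphisms $\Fa M\to\Fa L$.
\end{lemma}
\begin{proof}
By the formula for $l$, a continuous map $\varphi:\Fa M\to\Fa L$ is a homomorphism if and only if
\[
 a\in\varphi(l(\frf))\iff\varphi^{-1}(a^\#)\in\frf\qquad\text{for all $a\in L$ and $\frf\in T\Fa M$.}
\]
For $\varphi=\Fa h$, both sides say that $h(a)^\#\in\frf$. For an arbitrary homomorphism $\varphi$, substitute $\frf=t(\frq)$, with $t$ and $\rho$ taken for $M$. This gives
\[
 a\in\varphi(\frq)\iff\rho(\varphi^{-1}(a^\#))\in\frq,
\]
so $\varphi=\Fa h$ for the $\alpha$-morphism $h=\rho\cdot\varphi^{-1}\cdot\eta_L$. There is only one such $h$, since $\varphi=\Fa h$ forces $h(a)^\#=\varphi^{-1}(a^\#)$.
\end{proof}

\begin{lemma}\label{lem:fix}
If $X$ is $\mT$-distributive, then $L=\{A\in\calO X\mid\mu(A)=A\}$ belongs to $\Frma$, and $X$ is homeomorphic to $\Fa L$.
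\end{lemma}
\begin{proof}
The map $\mu$ is an $\alpha$-morphism by Lemma \ref{lem:dist}, and $\mu\mu=\mu$ by Lemma \ref{lem:key}. Hence $L$ is closed under finite intersections and $\alpha$-unions, and any family $(A_i)$ in $L$ has the supremum $\mu(\bigcup_iA_i)$. The frame law holds because $A\cap\mu(\bigcup_iA_i)=\mu(\bigcup_i(A\cap A_i))$ whenever $A=\mu(A)$. Thus the inclusion $L\to\calO X$ and $\mu:\calO X\to L$ are $\alpha$-morphisms between frames, and we have continuous maps
\[
 e:X\to\Fa L,\quad x\mapsto\calO(x)\cap L,\qquad\qquad d:\Fa L\to X,\quad\frp\mapsto l(\{A\mid\mu(A)\in\frp\}).
\]
The $\alpha$-filters $e(x)$ separate the elements of $L$. By Lemma \ref{lem:dist}, $d(e(x))=l(t(x))=x$. For $A\in L$, Lemma \ref{lem:key} gives $d(\frp)\in A\iff A\in\frp$, that is, $e(d(\frp))=\frp$.
\end{proof}

By Lemmas \ref{lem:frame} and \ref{lem:ff}, $\Fa$ is a fully faithful functor into $\Spl(\TOP^\mT)$. By Lemma \ref{lem:fix} it is essentially surjective, since homeomorphisms between algebras are isomorphisms of algebras. This proves the duality.

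\begin{theorem}\label{thm:duality}
The functor $\Fa:\Frma^\op\to\Spl(\TOP^{\mF_\alpha})$ is an equivalence of categories, for each $\alpha\in\{0,1,\omega,\Omega\}$.
\end{theorem}

Lemma \ref{lem:key} was applied here only to distributive spaces, where $\frg=\frh$. So the proof of Theorem \ref{thm:duality} uses neither a distinction of cases nor the prime ideal theorem.

\begin{corollary}
Up to homeomorphism, the $\mF_\alpha$-distributive spaces are the spaces $\Fa L$ with $L$ an arbitrary frame.
\end{corollary}
\begin{proof}
For $\alpha\ne\Omega$, every frame belongs to $\Frma$: use principal filters if $\alpha\in\{0,1\}$ and the prime ideal theorem if $\alpha=\omega$. For $\alpha=\Omega$, the map $\eta_L$ is surjective, and each $\frp\in\Fa L$ equals $\eta_L^{-1}(\calO(\frp))$. So $\Fa\eta_L$ is a homeomorphism, and we may replace $L$ by $\calO\Fa L$, which belongs to $\Frma$.
\end{proof}

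\begin{examples}
By Lemma \ref{lem:basic}(c), the frame of Lemma \ref{lem:fix} consists of the opens $A$ with $A\tbelow A$. For $\alpha=\Omega$ these are all opens, and we obtain the duality between sober spaces and spatial frames. For $\alpha=\omega$ they are the compact opens, and we obtain the restriction of Stone's duality to frames, whose Priestley form is studied in \citep{PS88}. For $\alpha=0$ they are the open sets of the form $\{x'\mid x'\le x\}$. The points $x$ which occur are the compact elements for the specialisation order, in agreement with \citep{HS17}.
\end{examples}

\end{document}
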